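\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\def\bbC{\mathbb{C}}
\def\bbN{\mathbb{N}}
\def\id{\mathrm{id}}
\def\ID{\mathrm{Id}}
\def\MM{\mathbf{M}}
\def\NN{\mathbf{N}}
\def\Seq{\mathbf{S}}
\def\Set{\mathbf{Set}}
\def\Vect{\mathbf{Vec}}
\def\Alg{\mathbf{Alg}}
\def\SymSeq{\mathbf{SymSeq}}
\def\astObj{{\ast\text{-}\mathbf{Obj}}}
\def\astAlg{{\ast\text{-}\mathbf{Alg}}}
\def\CCC{\mathfrak{C}}
\def\DDD{\mathfrak{D}}
\def\OO{\mathcal{O}}
\def\QQ{\mathcal{Q}}
\def\TT{\mathsf{T}}
\def\one{\mathbf{1}}
\def\sub{\triangleleft}
\newcommand\und[1]{\underline{#1}}

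\title{Rigidity of colored symmetric sequences\\ and the classification of their involutive structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The colored $\ast$-operads of Benini, Schenkel and Woike are built on one particular involutive monoidal structure on the category of colored symmetric sequences. In order to find all such structures, we determine the monoidal equivalences between categories of symmetric sequences over arbitrary cocomplete closed symmetric monoidal categories. For at least two colors, each of them comes from an essentially unique symmetric monoidal equivalence of the base categories, together with a semilinear equivalence of the colored objects. For one color the same holds up to an explicit twist. The twist is trivial over every pointed or Cartesian base, but we show that it is not trivial in general. As an application, we classify involutive monoidal structures on symmetric sequences and extend the change of operad adjunction for $\ast$-algebras to them. Over the complex numbers, this adds conjugate pairs of colors and quaternionic colors to the theory.
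\end{abstract}

\paragraph*{Keywords:} involutive monoidal categories, symmetric sequences, circle product, colored $\ast$-operads, $\ast$-algebras

\paragraph*{MSC 2020:} 18M60, 18M05, 81T05

\tableofcontents

\section{Introduction and summary}
Colored operads are the monoids in the category $\SymSeq_\CCC(\MM)$ of $\CCC$-colored symmetric sequences with its circle product. To describe algebras with an anti-linear involution, such as those of quantum field theory, Benini, Schenkel and Woike \cite{BSW} combined this definition with the involutive monoidal categories of Jacobs \cite{Jacobs}. They showed that an involutive structure on the base category $\MM$ induces, by post-composition, an involutive monoidal structure on $\SymSeq_\CCC(\MM)$ \cite[Theorem 4.5]{BSW}. Its $\ast$-monoids are their colored $\ast$-operads, and each morphism of these induces an adjunction between categories of $\ast$-algebras \cite[Theorem 6.6]{BSW}.

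This theory depends on a choice. Two candidates for the involutive structure are compared in \cite{BSW} and found to be isomorphic. An order-reversing version of post-composition, in the sense of \cite{BeggsMajid,Egger}, is excluded there for at least two colors. It remains to ask which other involutive structures exist, and hence what the full range of the two theorems above is.

We approach this question through a rigidity theorem for the circle product (Theorem \ref{theo:rigidity}). It describes all monoidal equivalences $\SymSeq_\CCC(\MM)\to\SymSeq_\DDD(\NN)$, without assuming that they respect arities, colors or the action of the base. If there are at least two colors, they are the same as pairs $(J,K)$ of a symmetric monoidal equivalence $J:\MM\to\NN$ and a $J$-semilinear equivalence $K:\MM^\CCC\to\NN^\DDD$. No hypothesis on the cocomplete closed symmetric monoidal categories $\MM$ and $\NN$ is needed. One would expect the same statement for one color, but there it is false (Proposition \ref{propo:exotic}). The correct statement has one further parameter, a natural automorphism $u$ of $\ID_\MM$ with $u_V\otimes\id_V=\id$ for all $V$, subject to an associativity condition. We do not simplify this condition for general $\MM$. However, $u$ is forced to be the identity for sets, simplicial sets, vector spaces, chain complexes and every other pointed or Cartesian base. In all cases, $\SymSeq_\CCC(\MM)$ determines $\MM$ together with its symmetry.

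The closest earlier result that we know of is not about operads. Berzins \cite{Berzins} and Belov-Kanel and Lipyanski \cite{BKL} proved that every automorphism of the endomorphism monoid of a polynomial algebra over a field is conjugation by a semilinear automorphism. Symmetric sequences are the endomorphisms of a free cocomplete symmetric monoidal category, an observation of Carboni and Trimble, see \cite{Kelly} and, for recent developments, \cite{GambinoJoyal,AFG,Arakawa}. Our theorem is thus a categorified analog of theirs, although it is proved differently. We do use Kronecker's classical device of replacing several variables by powers of a single one, which also appears in \cite{BKL}. Ara, Groth and Guti\'errez \cite{AGG} solved the related but different problem of finding the autoequivalences of the $\infty$-category of all $\infty$-operads. Operads with a group acting on their colors are studied for instance in \cite{BonventrePereira}, and the $\ast$-operads of \cite{BSW} are applied to the gluing of quantum field theories in \cite{AB}.

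The paper is organized as follows. Section \ref{sec:prelim} recalls involutive categories and describes symmetric sequences as multilinear functors. Section \ref{sec:rigidity} contains the rigidity theorem and the counterexample. In Section \ref{sec:invol} we deduce the classification of involutive monoidal structures (Theorem \ref{theo:classification}). For $N$ colors and complex conjugation on $\Vect_\bbC$, there are exactly $\lfloor (N+2)^2/4\rfloor$ of them up to equivalence, one of which is that of \cite{BSW}. We also exclude order-reversing structures altogether. Section \ref{sec:alg} extends the change of operad adjunction to the new structures and decides, for a pointed base, when it is an equivalence (Theorem \ref{theo:adjunction}).

\paragraph*{Notations:} Throughout, $\MM$ and $\NN$ are cocomplete closed symmetric monoidal categories, with unit $I$, symmetry $\tau$ and initial object $\emptyset$. The sets $\CCC$ and $\DDD$ are non-empty, and $0\in\bbN$. The symbol $\circ$ is reserved for the circle product, and composition of morphisms is written with a dot. We suppress associators and unitors. Equivalences of monoidal categories are always strong monoidal.

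\section{\label{sec:prelim}Involutive categories and symmetric sequences}
This section fixes our conventions and collects the known facts that we need.

\subsection{Involutive categories}
An \emph{involutive category} is a category $\mathbf{C}$ with an endofunctor $K$ and a natural isomorphism $k:\ID\to K^2$ such that $kK=Kk$. A \emph{$\ast$-object} is a morphism $\ast:A\to KA$ with $K\ast\cdot\,\ast=k_A$. An \emph{involutive functor} is a functor $F$ with a natural transformation $\nu:FK\to K'F$ such that $K'\nu\cdot\nu K\cdot Fk=k'F$. In the (symmetric) monoidal versions of these notions, all functors and transformations are lax (symmetric) monoidal. A \emph{$\ast$-monoid} is a monoid with a $\ast$-object structure that is a monoid morphism. We use the following results of \cite{Jacobs,BSW}.
\begin{itemize}
\item[(I1)] The transformation $\nu$ of an involutive functor is invertible, and the endofunctor of an involutive monoidal category is strong monoidal \cite[Lemmas 2.9 and 3.5]{BSW}.
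\item[(I2)] A left adjoint of an involutive functor has an involutive structure for which the unit and counit are involutive transformations \cite[Proposition 2.12]{BSW}.
\item[(I3)] Taking $\ast$-objects is a $2$-functor $\astObj$, and every coproduct $A\sqcup KA$ underlies a $\ast$-object \cite[Section 2.2]{BSW}.
\end{itemize}

\subsection{Symmetric sequences as multilinear functors}
Let $\Seq:=\SymSeq_\CCC(\MM)=\MM^{\Sigma_\CCC\times\CCC}$, where $\Sigma_\CCC$ is the groupoid of finite sequences of colors. We write $X(t;\und c)$ for the entries of $X\in\Seq$, and $X^t\in\MM^{\Sigma_\CCC}$ for its component with output color $t$. Day convolution on $\MM^{\Sigma_\CCC}$ is written by juxtaposition, and $x_c$ is the object represented by the color $c$. Thus $X^t$ is a power series in the variables $x_c$, and $X\circ Y$ results from substituting $Y^c$ for $x_c$. The unit $\one$ has components $x_c$.

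We write $\Seq_n$ for the full subcategory of sequences concentrated in arity $n$, and $X_{(n)}$ for the arity $n$ part of $X$. The notations $\Seq_{\geq n}$ and $X_{(\geq n)}$ are similar. The objects of $\Seq_0=\MM^\CCC$ are called \emph{constants}. They form a right $\MM$-module under the componentwise product $A\otimes V$. For a constant $A$ and a monomial $m$, the sequence $Am$ has components $A^t\otimes m$. If $x=x_c$, then $(x\mapsto Z)$ is the sequence with $c$-component $Z$ and all other components initial, and similarly for two variables. We put $e_c:=(x_c\mapsto I)$.

For a tuple $\und Y=(Y_1,\dots,Y_n)$ in $\Seq$, define $X[\und Y]\in\Seq$ by
\begin{equation}
X[Y_1,\dots,Y_n]^t\,:=\,\coprod_{\und c\in\CCC^n}X(t;\und c)\otimes Y_1^{c_1}\cdots Y_n^{c_n}\quad.
\end{equation}
Expanding the definition of the circle product gives $X[\und Y]\circ Z\cong X[\und Y\circ Z]$ and
\begin{equation}\label{eqn:multinomial}
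X\circ\coprod_{i=1}^n Y_i\,\cong\,\coprod_{\ell\in\bbN^n}X[\underbrace{Y_1,\dots,Y_1}_{\ell_1},\dots,\underbrace{Y_n,\dots,Y_n}_{\ell_n}]_{\Sigma_{\ell_1}\times\cdots\times\Sigma_{\ell_n}}\quad.
\end{equation}
We denote by $\iota:X[\und Y]\to X\circ\coprod_iY_i$ the inclusion of the summand $\ell=(1,\dots,1)$. It need not be a monomorphism, which is the main difficulty below.

For a map $p:\{1,\dots,n\}\to\{1,\dots,q\}$, let $\und Z_j$ be the subtuple of $\und Z=(Z_1,\dots,Z_n)$ indexed by $p^{-1}(j)$. There are canonical morphisms
\begin{equation}\label{eqn:mp}
m_p\,:\,X\big[Y[\und Z_1],\dots,Y[\und Z_q]\big]~\longrightarrow~(X\circ Y)[\und Z]\quad.
\end{equation}
They exhibit the target as the coproduct over $q$ of the $\Sigma_q$-coinvariants of the coproduct over $p$ of the sources. In particular, they are jointly epimorphic. Under the associator, $\iota\cdot m_p$ equals $\iota$ followed by the morphism obtained by applying $X\circ(-)$ to the canonical map $\coprod_jY[\und Z_j]\to Y\circ\coprod_iZ_i$.

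Restricted to constants, $X[-,\dots,-]:(\MM^\CCC)^n\to\MM^\CCC$ is a \emph{symmetric multilinear functor}. This means that it is $\Sigma_n$-equivariant and a cocontinuous module functor in each variable, and that the module structures for different variables commute up to $\tau$. Evaluation at the objects $e_c$ shows that $\Seq$ is equivalent to the category of sequences of such functors, one for each $n\geq0$. The circle product is then given by \eqref{eqn:mp}, and $\one$ is the identity functor. See \cite{BlansBlom} for this point of view in the $\infty$-categorical setting.

\subsection{Semilinear equivalences}
\begin{defi}
A \emph{semilinear equivalence} $(J,K):(\MM,\CCC)\to(\NN,\DDD)$ consists of a symmetric monoidal equivalence $J:\MM\to\NN$, an equivalence $K:\MM^\CCC\to\NN^\DDD$ and an associative and unital natural isomorphism $\kappa:K(A\otimes V)\to KA\otimes JV$. An \emph{isomorphism} of semilinear equivalences consists of a monoidal natural isomorphism $J\to J'$ and a natural isomorphism $K\to K'$ that are compatible with $\kappa$ and $\kappa'$.
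\end{defi}

The multilinear description of $\Seq$ involves only $\MM$ and its module $\MM^\CCC$. By transport of structure, $(J,K)$ therefore induces a monoidal equivalence
\begin{equation}\label{eqn:T}
\TT(J,K):\SymSeq_\CCC(\MM)\to\SymSeq_\DDD(\NN)\quad,\qquad
\big(\TT(J,K)X\big)[K\und A]\,\cong\,K\big(X[\und A]\big)\quad.
\end{equation}
The assignment $\TT$ is functorial in isomorphisms of semilinear equivalences, and it preserves composition up to coherent isomorphism. If $K=J_\ast$ is post-composition with $J$, then so is $\TT(J,K)$.

\section{\label{sec:rigidity}Monoidal equivalences of symmetric sequences}
In this section we fix a monoidal equivalence $\Phi:\SymSeq_\CCC(\MM)\to\SymSeq_\DDD(\NN)$ and compare it with those of the form \eqref{eqn:T}. We write its constraint as $\varphi_{X,Y}:\Phi(X\circ Y)\to\Phi X\circ\Phi Y$, so that
\begin{equation}\label{eqn:assoc}
(\varphi_{X,Y}\circ\id)\cdot\varphi_{X\circ Y,Z}\,=\,(\id\circ\varphi_{Y,Z})\cdot\varphi_{X,Y\circ Z}\quad.
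\end{equation}
We use without comment that $\Phi$ preserves coproducts.

\subsection{Arities and scalars}
\begin{lem}\label{lem:arity}
The equivalence $\Phi$ and its inverse preserve $\Seq_n$ for every $n$.
\end{lem}
\begin{proof}
A sequence $X$ is constant if and only if $X\cong X\circ\emptyset$, so constants are preserved. We claim that $X\in\Seq_{\geq n}$ lies in $\Seq_n$ if and only if
\begin{equation}\label{eqn:aritytest}
X'\,\cong\,\big(X'\circ(A\sqcup\one)\big)_{(\geq n)}
\end{equation}
for every coproduct summand $X'$ of $X$ and every constant $A$.

In any category, the summands of an initial object are initial. So if $X\in\Seq_n$, then $X'\in\Seq_n$, and \eqref{eqn:aritytest} follows from \eqref{eqn:multinomial}. Conversely, suppose that $X(t;c_1,\dots,c_m)$ is not initial for some $m>n$. Take $X'=X_{(m)}$ and $A=e_{c_1}\sqcup\cdots\sqcup e_{c_{m-n}}$. By \eqref{eqn:multinomial}, this entry is a summand of the entry of $X'\circ(A\sqcup\one)$ at $(t;c_{m-n+1},\dots,c_m)$. Since $X'_{(n)}$ is initial, \eqref{eqn:aritytest} fails.

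The functors $(-)_{(\geq n)}$ and $(-)_{(n)}$ are the coreflections onto $\Seq_{\geq n}$ and $\Seq_n$. Suppose that $\Phi$ and its inverse preserve $\Seq_{\geq n}$, as they do for $n=0$. Then they commute with $(-)_{(\geq n)}$, so they preserve $\Seq_n$ by the claim. Hence they commute with $(-)_{(n)}$ and preserve $\Seq_{\geq n+1}=\{X\in\Seq_{\geq n}:X_{(n)}\cong\emptyset\}$. The lemma follows by induction.
\end{proof}

Let $K:\MM^\CCC\to\NN^\DDD$ be the restriction of $\Phi$ to constants. The next lemma is a standard Morita argument. It does not yet assert that $J$ is symmetric.

\begin{lem}\label{lem:scalars}
There are a monoidal equivalence $J:\MM\to\NN$ and a $J$-semilinear structure $\kappa$ on $K$ such that $\varphi_{L,A}:K(L\circ A)\to\Phi L\circ KA$ is semilinear in $A\in\Seq_0$ for every $L\in\Seq_1$. For a monoidal isomorphism $\Phi\to\Phi'$, the restriction $K\to K'$ extends uniquely to an isomorphism $(J,K)\to(J',K')$. For $\Phi=\TT(J,K)$ one recovers $(J,K)$.
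\end{lem}
\begin{proof}
The monoidal category $\Seq_1$ acts on $\Seq_0$ from the left, commuting with the right action of $\MM$. We claim that $V\mapsto(-)\otimes V$ is an equivalence from $\MM$ to the category of $\Seq_1$-module endofunctors of $\Seq_0$. Indeed, fix $c\in\CCC$. Since $A\cong(Ax_c)\circ e_c$, such an endofunctor $G$ satisfies
\[
GA\,\cong\,(Ax_c)\circ Ge_c\,\cong\,A\otimes(Ge_c)^c\quad.
\]
This is an isomorphism of module functors because $L\circ(Ax_c)\cong(L\circ A)x_c$. For the same reason, a morphism of module functors is determined by the $c$-component of its value at $e_c$. This proves the claim.

By Lemma \ref{lem:arity}, $\Phi$ restricts to an equivalence of the pairs $(\Seq_1,\Seq_0)$. Conjugation by $K$ is therefore a monoidal equivalence between the two categories of module endofunctors. It defines $J$ and $\kappa$, and the remaining assertions follow from this construction.
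\end{proof}

\subsection{Multilinearization}
We now construct isomorphisms $K(X[\und A])\cong(\Phi X)[K\und A]$.

\begin{defi}
A \emph{restriction} for $(X,\und Y)$ is a morphism $\theta:\Phi(X[\und Y])\to(\Phi X)[\Phi\und Y]$ such that $\iota\cdot\theta=\varphi_{X,\coprod_iY_i}\cdot\Phi\iota$.
\end{defi}

Given such a $\theta$ and $Z\in\Seq$, let $\theta\sub Z$ be the composite
\begin{equation}\label{eqn:sub}
\Phi\big(X[\und Y\circ Z]\big)\xrightarrow{\ \varphi\ }\Phi\big(X[\und Y]\big)\circ\Phi Z\xrightarrow{\theta\circ\id}(\Phi X)[\Phi\und Y\circ\Phi Z]\xrightarrow{\varphi^{-1}}(\Phi X)[\Phi(\und Y\circ Z)]\quad.
\end{equation}
It is natural in $Z$. By \eqref{eqn:assoc}, it is a restriction for $(X,\und Y\circ Z)$, and $(\theta\sub Z)\sub Z'=\theta\sub(Z\circ Z')$.

Call $a\in\bbN^n$ \emph{separated} if $\ell=(1,\dots,1)$ is the only solution in $\bbN^n$ of $\sum_i\ell_ia_i=\sum_ia_i$. The entries of a separated tuple are positive. Its subtuples are separated, and so is the tuple of its sums over the blocks of a partition into non-empty sets. Separated tuples exist: for distinct primes $\pi_i$, put $s_i=\prod_{j\neq i}\pi_j$. Then the equation for $s$ forces $\ell_i\equiv1\bmod\pi_i$, hence $\ell_i\geq1$ for all $i$, hence $\ell_i=1$.

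Suppose that $Y_i\in\Seq_{a_i}$ with $a$ separated. By \eqref{eqn:multinomial}, $\iota$ identifies $X[\und Y]$ with the arity $\sum_ia_i$ part of $X\circ\coprod_iY_i$. By Lemma \ref{lem:arity}, the same holds for $\Phi X$ and $\Phi\und Y$. So there is a \emph{unique} restriction $\theta^X_{\und Y}$, and it is invertible.

Fix a color $c$, and put $x=x_c$ and $e=e_c$. For a tuple of constants $\und A$, let $\und Ax^a:=(A_1x^{a_1},\dots,A_nx^{a_n})$. Note that $\und Ax^a\circ e\cong\und A$.

\begin{lem}\label{lem:independent}
The isomorphism
\begin{equation}
\theta^X_{\und A}\,:=\,\theta^X_{\und Ax^a}\sub e\,:\,K\big(X[\und A]\big)~\longrightarrow~(\Phi X)[K\und A]
\end{equation}
does not depend on the separated tuple $a$.
\end{lem}
\begin{proof}
Let $r$ be a tuple of positive integers such that
\begin{equation}\label{eqn:generic}
\ell\in\bbN^n~\text{ and }~\sum_j\ell_jr_j=\sum_ja_jr_j\qquad\Longrightarrow\qquad\ell=a\quad.
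\end{equation}
Then $b=(a_ir_i)_i$ is separated. We first show that $a$ and $b$ give the same isomorphism.

Put $Z=(x\mapsto x^{r_1}\sqcup\cdots\sqcup x^{r_n})$, and let $g_i:A_ix^{b_i}\to A_ix^{a_i}\circ Z$ be induced by the inclusion of the summand $x^{r_i}$. We claim that
\begin{equation}\label{eqn:compare}
\big(\theta^X_{\und Ax^a}\sub Z\big)\cdot\Phi\big(X[\und g]\big)\,=\,(\Phi X)[\Phi\und g]\cdot\theta^X_{\und Ax^b}\quad.
\end{equation}
By naturality of $\varphi$, both sides agree after composition with $\iota$. Their source is concentrated in arity $N=\sum_ia_ir_i$. Consider the summand $\ell$ in the expansion \eqref{eqn:multinomial} of $\Phi X\circ\coprod_i\Phi(A_ix^{a_i}\circ Z)$. Each arity occurring in it is a sum of $\sum_i\ell_ia_i$ terms from $\{r_1,\dots,r_n\}$. By \eqref{eqn:generic}, the arity $N$ occurs only if $\sum_i\ell_ia_i=\sum_ia_i$, that is, only for $\ell=(1,\dots,1)$. So $\iota$ is invertible in arity $N$, which proves \eqref{eqn:compare}.

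Apply $\sub\,e$ to \eqref{eqn:compare}, and use naturality of $\sub$ along the fold map $Z\circ e=e\sqcup\cdots\sqcup e\to e$. The composite $A_i\to A_ix^{a_i}\circ Z\circ e\to A_i$ is the identity, so $\theta^X_{\und Ax^a}\sub e=\theta^X_{\und Ax^b}\sub e$.

Now let $a$ and $a'$ be separated. Choose distinct primes $\pi_i>\max(a_i,a'_i)$, and put $s_i=\prod_{j\neq i}\pi_j$. Then $r_i=a'_is_i$ satisfies \eqref{eqn:generic}, because the equation gives $\ell_i\equiv a_i\bmod\pi_i$ and hence $\ell_i\geq a_i$ for all $i$. So $a$, and by symmetry also $a'$, gives the same isomorphism as $(a_ia'_is_i)_i$.
\end{proof}

By construction, $\theta^X_{\und A}$ is a restriction and is natural in $X$ and $\und A$. It commutes with monoidal isomorphisms $\Phi\to\Phi'$, and it equals $\varphi_{X,A}$ if $X\in\Seq_1$ and $n=1$. Permuting $\und A$ amounts to permuting $a$, so Lemma \ref{lem:independent} shows that $\theta$ is \emph{symmetric}, that is, $\Sigma_n$-equivariant.

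A second color allows us to treat tuples that are not separated.

\begin{lem}\label{lem:second}
Let $|\CCC|\geq2$. For every $a\in\bbN^n$ there is a restriction $\widetilde\theta$ for $(X,\und Ax^a)$ such that, for all $V\in\MM$,
\begin{equation}
\widetilde\theta\sub(x\mapsto V)\,=\,\theta^X_{A_1\otimes V^{\otimes a_1},\,\dots,\,A_n\otimes V^{\otimes a_n}}\quad.
\end{equation}
\end{lem}
\begin{proof}
There is a tuple $b$ such that $b$ and $a+b$ are both separated. Indeed, take $b=Qs$ with $s$ separated and $Q$ a large integer. A solution of $\sum_i(\ell_i-1)(Qs_i+a_i)=0$ has $\sum_i\ell_i\leq\sum_i(s_i+a_i)$. So $\sum_i(\ell_i-1)a_i$ is a multiple of $Q$ that is bounded independently of $Q$, and it vanishes for large $Q$. Then $\sum_i(\ell_i-1)s_i=0$, and $\ell=(1,\dots,1)$.

Let $y$ be the variable of a second color, and let $\vartheta$ be the unique restriction for the tuple $(A_ix^{a_i}y^{b_i})_i$. Put $\widetilde\theta=\vartheta\sub(x\mapsto x,y\mapsto I)$. Then
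\[
\widetilde\theta\sub(x\mapsto V)\,=\,\big(\vartheta\sub(x\mapsto V,y\mapsto y)\big)\sub(y\mapsto I)\quad.
\]
The inner term on the right is a restriction for $\big((A_i\otimes V^{\otimes a_i})y^{b_i}\big)_i$, so it is the unique one. This proves the assertion with $\theta$ defined by means of $y$ instead of $x$. Taking $a$ separated and $V=I$ shows that the two definitions of $\theta$ agree.
\end{proof}

\begin{lem}\label{lem:composition}
Let $p$ be as in \eqref{eqn:mp}, let $\und A$ be a tuple of constants, and put $B_j=Y[\und A_j]$. If $p$ is surjective or $|\CCC|\geq2$, then
\begin{equation}\label{eqn:composition}
\varphi_{X,Y}[K\und A]\cdot\theta^{X\circ Y}_{\und A}\cdot K m_p\,=\,m_p\cdot(\Phi X)\big[\theta^Y_{\und A_1},\dots,\theta^Y_{\und A_q}\big]\cdot\theta^X_{\und B}\quad.
\end{equation}
\end{lem}
\begin{proof}
Choose $a$ separated, and put $\und Z=\und Ax^a$. Then $Y[\und Z_j]\cong B_jx^{b_j}$ with $b_j=\sum_{p(i)=j}a_i$. There is a restriction $\widetilde\theta$ for $(X,\und Bx^b)$ with $\widetilde\theta\sub e=\theta^X_{\und B}$. For surjective $p$ this holds because $b$ is separated, and for $|\CCC|\geq2$ it holds by Lemma \ref{lem:second}.

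Consider \eqref{eqn:composition} with $\und Z$ in place of $\und A$ and $\widetilde\theta$ in place of $\theta^X_{\und B}$. Compose both sides with $\iota$, and use the description of $\iota\cdot m_p$ following \eqref{eqn:mp}. The results are the two sides of \eqref{eqn:assoc} for $Z=\coprod_iZ_i$, precomposed with $\Phi(\iota\cdot m_p)$, so they agree. Since $a$ is separated, $\iota$ is invertible in arity $\sum_ia_i$ and may be cancelled. Applying $\sub\,e$ gives \eqref{eqn:composition}.
\end{proof}

\subsection{At least two colors}
\begin{propo}\label{propo:many}
If $|\CCC|\geq2$, then $J$ is symmetric and $\theta$ defines a monoidal isomorphism $\TT(J,K)\cong\Phi$.
\end{propo}
\begin{proof}
Apply Lemma \ref{lem:second} with $a=(0,\dots,0,1)$. Then $\widetilde\theta$ is a morphism between sequences of arity one, and
\[
\theta^X_{A_1,\dots,A_{n-1},A_n\otimes V}\,=\,\widetilde\theta\sub(e\otimes V)\quad.
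\]
By Lemma \ref{lem:scalars}, each of the three morphisms in \eqref{eqn:sub} is compatible with the action of $V$ on $e$. So $\theta$ is semilinear in its last variable. Being symmetric, it is semilinear in each variable.

Now take $n=2$. We can extract $V$ and $W$ from $X[A\otimes V,B\otimes W]$ in either order, and the two results differ by $\tau_{V,W}$. The same holds for $\Phi X$, with the symmetry $\tau_{JV,JW}$ of $\NN$. As $\theta$ is compatible with both extractions, $J\tau_{V,W}$ and $\tau_{JV,JW}$ agree after tensoring with $K(X[A,B])$, where we identify $J(V\otimes W)$ with $JV\otimes JW$. Every constant $E$ has the form $X[A,B]$, because $(Ex_cx_{c'})[e_c,e_{c'}]\cong E$ for $c\neq c'$. Choosing $KE\cong e_d$ for some $d\in\DDD$ shows that $J$ is symmetric.

Thus $\theta^X$ is an isomorphism of symmetric multilinear functors. By \eqref{eqn:T}, it is an isomorphism $\TT(J,K)X\to\Phi X$, natural in $X$. It respects circle products by Lemma \ref{lem:composition}, and units because $\theta^{\one}_A=\varphi_{\one,A}$.
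\end{proof}

\subsection{One color}
Let now $|\CCC|=|\DDD|=1$, so that $\one=x$. We write $X(n)$ for the entry of arity $n$. For a natural automorphism $u$ of $\ID_\MM$, define an automorphism $\varphi^u_{X,Y}$ of $X\circ Y$ by
\begin{equation}\label{eqn:twist}
\varphi^u_{X,Y}\,:=\,\begin{cases}\id&\text{on }X_{(\leq1)}\circ Y\ ,\\ X_{(\geq2)}\circ\big(u_{Y(0)}\sqcup\id_{Y_{(\geq1)}}\big)&\text{on }X_{(\geq2)}\circ Y\ .\end{cases}
\end{equation}

\begin{defi}
We call $u$ \emph{admissible} if $u_V\otimes\id_V=\id_{V\otimes V}$ for all $V\in\MM$ and $\varphi^u$ satisfies \eqref{eqn:assoc}. In this case, $\Phi_u$ denotes the identity functor of $\Seq$ with monoidal constraint $\varphi^u$.
\end{defi}

\begin{propo}\label{propo:one}
If $|\CCC|=|\DDD|=1$, then $\Phi$ is monoidally isomorphic to $\TT(J,K)\,\Phi_u$ for some semilinear equivalence $(J,K)$ and some admissible $u$.
\end{propo}
\begin{proof}
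\emph{Step 1: Normalization.} In arity one, $\Phi$ is a monoidal equivalence $J:\MM\to\NN$, and $\varphi_{Vx,I}$ gives $KV\cong JV\otimes KI$. Hence $KI$ is invertible. After composing $\Phi$ with $\TT(\ID,(-)\otimes(KI)^{-1})$, we may assume that $KI\cong I$. Using $J$, we may then replace $\NN$ by the monoidal category $\MM$, equipped with a possibly different symmetry $\tau'$. Now $\Phi$ is the identity in arities $0$ and $1$, and $\varphi_{Vx,A}$ and $\varphi_{Vx,Wx}$ are identities.

The maps $\theta^X_{I,\dots,I}:X(n)\to(\Phi X)(n)$ are natural $\Sigma_n$-equivariant isomorphisms. We use them to replace $\Phi$ by the identity functor, so that $\theta^X_{I,\dots,I}=\id$. For $Y\in\Seq_{\geq1}$, equation \eqref{eqn:composition} at $\und A=(I,\dots,I)$ becomes
\begin{equation}\label{eqn:phitheta}
\varphi_{X,Y}\cdot m_p\,=\,m_p\cdot\theta^X_{Y(n_1),\dots,Y(n_q)}\quad,\qquad n_j=|p^{-1}(j)|\quad.
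\end{equation}
In particular $\varphi_{Vx,Y}=\id$, and then \eqref{eqn:composition} gives $\theta^{V\otimes Y}=V\otimes\theta^Y$.

\emph{Step 2: $\tau'=\tau$ and $\theta=\id$.} Let $P_n\in\Seq_n$ be the object $I$ with the trivial action, and put $\gamma_{A,B}=\theta^{P_2}_{A,B}\in\mathrm{Aut}(A\otimes B)$. Let $R\in\Seq_n$ with $n\geq2$. The arity $n+1$ part of $P_2\circ(Vx\sqcup R)$ is $V\otimes xR$. Its entry is a coproduct of $n+1$ copies of $V\otimes R(n)$, and by \eqref{eqn:phitheta} the constraint $\varphi$ acts on each copy by $\gamma_{V,R(n)}$. Apply \eqref{eqn:composition} to $(A_0,\dots,A_n)$ and the blocks $\{0\}$ and $\{1,\dots,n\}$. This gives
\begin{equation}\label{eqn:key}
\gamma_{V,R(n)}\cdot\big(V\otimes\theta^{xR}_{A_0,\dots,A_n}\big)\cdot m_p\,=\,m_p\cdot\big(\id\otimes\theta^R_{A_1,\dots,A_n}\big)\cdot\gamma_{V\otimes A_0,\,R[A_1,\dots,A_n]}\quad.
\end{equation}
Here $m_p$ is the inclusion of one of $n+1$ isomorphic summands, so it is a split monomorphism. It uses the symmetry only to move $A_0$ past $R(n)$, hence not at all if $R=P_2$.

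Take $R=P_2$. For $V=I$, equation \eqref{eqn:key} reads
\begin{equation}\label{eqn:xP}
\theta^{xP_2}_{A_0,A_1,A_2}\cdot m_p\,=\,m_p\cdot(\id\otimes\gamma_{A_1,A_2})\cdot\gamma_{A_0,A_1\otimes A_2}\quad.
\end{equation}
Insert this into \eqref{eqn:key} for general $V$, cancel $m_p$ and set $A_2=I$. We obtain
\begin{equation}\label{eqn:gamma}
\gamma_{V\otimes A,B}\,=\,\gamma_{V,I}\otimes\gamma_{A,B}\quad.
\end{equation}
By naturality along the fold map $xP_2\to P_3$, equation \eqref{eqn:xP} also gives $\theta^{P_3}_{A_0,A_1,A_2}=(\id\otimes\gamma_{A_1,A_2})\cdot\gamma_{A_0,A_1\otimes A_2}$. Since $\theta$ is symmetric, its values at $(A,I,I)$ and $(I,A,I)$ agree, which says that $\gamma_{A,I}=\gamma_{A,I}\cdot\gamma_{I,A}$. Hence $\gamma_{I,A}=\id$, and by symmetry $\gamma_{A,I}=\id$. Now \eqref{eqn:gamma} with $A=I$ shows that $\gamma=\id$. The symmetry of $\theta^{P_2}$ then says that $\tau'=\tau$.

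For $X\in\Seq_{n+1}$, let $\partial X\in\Seq_n$ be obtained by restricting the action to the stabilizer of the first input. Let $n\geq2$. The counit $x\,\partial X\to X$ is invertible on the summand $m_p$, so \eqref{eqn:key} with $V=I$ and $R=\partial X$ gives
\[
\theta^X_{A_0,\dots,A_n}\,=\,A_0\otimes\theta^{\partial X}_{A_1,\dots,A_n}\,=\,A_0\otimes\theta^X_{I,A_1,\dots,A_n}\quad.
\]
By symmetry we can extract all variables in this way, so $\theta^X=\id$ in arities at least $3$. For $R\in\Seq_2$, equation \eqref{eqn:key} now reads $m_p=m_p\cdot(\id\otimes\theta^R)$, so $\theta^R=\id$ as well.

It follows that $\varphi_{X,Y}=\id$ in each of the following cases.
\begin{itemize}
\item $Y\in\Seq_{\geq1}$. This is \eqref{eqn:phitheta}.
\item $Y$ is constant. Here we use that $\theta^X_{Y,\dots,Y}$ is a restriction, and that the composites $X[Y,\dots,Y]\to X\circ(Y\sqcup\cdots\sqcup Y)\to X\circ Y$ are jointly epimorphic.
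\item $X$ has arity at most one. This follows from the first two cases by naturality in $Y$.
\end{itemize}
By the last case and \eqref{eqn:assoc}, we also have $\varphi_{W\otimes X,Y}=W\otimes\varphi_{X,Y}$ for all $W\in\MM$.

\emph{Step 3: First derivatives.} Fix $V\in\MM$, and put $Z=V\sqcup x$. For $X\in\Seq_n$ with $n\geq2$, let $\delta_X$ be the arity $n-1$ part of $\varphi_{X,Z}$. It is an automorphism of $V\otimes\partial X$. For $X=x^n$, the underlying object is the coproduct $\coprod_{\Sigma_n}V$. Let $w_n:V\to\coprod_{\Sigma_n}V$ be the restriction of $\delta_{x^n}$ to the summand of the identity permutation. Since $\delta_{x^n}$ commutes with the automorphisms of $x^n$, it is determined by $w_n$. Since it is also a morphism of symmetric sequences, $w_n$ is invariant under conjugation by the permutations fixing $1$.

Let $q\geq1$ and $n\geq2$, and apply \eqref{eqn:assoc} to $(x^q,x^n,Z)$. The arity $qn-1$ part of $x^q\circ(x^n\circ Z)$ involves only the arities $n$ and $n-1$ of $x^n\circ Z$, and these are positive. So $\varphi_{x^q,x^n\circ Z}$ is the identity on this part, by naturality and Step 2. Similarly, $\varphi_{x^n,Z}$ is the identity in arity $n$. Therefore
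\begin{equation}\label{eqn:w}
w_{qn}\,=\,i\cdot w_n\quad,
\end{equation}
where $i$ is induced by the inclusion $\Sigma_n\subseteq\Sigma_{qn}$ on the first $n$ letters.

In particular, $w_4$ is the image of $w_2$ under $\Sigma_2\cong\{\id,(12)\}\subseteq\Sigma_4$. By conjugation invariance, it is also the image of $w_2$ under $\Sigma_2\cong\{\id,(13)\}\subseteq\Sigma_4$. Apply the map of sets $\Sigma_4\to\Sigma_2$ that sends $(12)$ to $(12)$ and everything else to the identity. This shows that $w_2$ is an endomorphism $u_V$ of $V$, followed by the inclusion of the identity summand. By \eqref{eqn:w}, the same is true of $w_{2n}$, and hence of $w_n$, because $i$ is a split monomorphism. Every $X\in\Seq_n$ is a quotient of $X(n)\otimes x^n$, so we conclude that
\begin{equation}
\delta_X\,=\,u_V\otimes\id_{\partial X}\qquad\text{for all }X\in\Seq_n\text{ with }n\geq2\quad.
\end{equation}
The case $X=P_2$ shows that $u$ is a natural automorphism of $\ID_\MM$.

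\emph{Step 4: Conclusion.} Let $X\in\Seq_n$ with $n\geq2$, and let $1\leq h\leq n$. The $h$-fold circle power of $Z$ is $V\sqcup\cdots\sqcup V\sqcup x$. By \eqref{eqn:assoc}, the constraint $\varphi_{X,Z\circ\cdots\circ Z}$ acts on the summand $V^{\otimes h}\otimes\partial^hX$ by iterating $\delta$. This action is $u_V^{\otimes h}$ if $h<n$. It is $u_V^{\otimes(n-1)}\otimes\id_V$ if $h=n$, because the last step concerns a sequence of arity one. The fold map sends this summand epimorphically onto $(X\circ Z)_{(n-h)}$, so these morphisms induce $\varphi_{X,Z}$.

In arity zero, however, $\varphi_{X,Z}$ equals $\varphi_{X,V}=\id$. For $X=x^2$ this gives $u_V\otimes\id_V=\id$. Hence $u_V^{\otimes n}=\id$, and $\varphi_{X,Z}=X\circ(u_V\sqcup\id_x)$ holds in all arities. Finally, every $Y$ is isomorphic to $(Y(0)\sqcup x)\circ Y_{(\geq1)}$, so \eqref{eqn:assoc} and Step 2 give $\varphi_{X,Y}=\varphi_{X,Y(0)\sqcup x}\circ\id$. Thus $\varphi=\varphi^u$, and $u$ is admissible. Undoing Step 1, which now involves only semilinear equivalences, completes the proof.
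\end{proof}

\subsection{The rigidity theorem}
\begin{theo}\label{theo:rigidity}
Let $\MM$ and $\NN$ be cocomplete closed symmetric monoidal categories, and let $\CCC$ and $\DDD$ be non-empty sets. The functor $\TT$, from the groupoid of semilinear equivalences $(\MM,\CCC)\to(\NN,\DDD)$ to the groupoid of monoidal equivalences $\SymSeq_\CCC(\MM)\to\SymSeq_\DDD(\NN)$, is fully faithful. Moreover:
\begin{itemize}
\item[(a)] If $|\CCC|\geq2$ or $|\DDD|\geq2$, then $\TT$ is an equivalence of groupoids.
\item[(b)] If $|\CCC|=|\DDD|=1$, then every monoidal equivalence is isomorphic to $\TT(J,K)\,\Phi_u$ for a unique admissible $u$ and a semilinear equivalence $(J,K)$ that is unique up to isomorphism.
\end{itemize}
\end{theo}
\begin{proof}
A monoidal isomorphism $\eta:\Phi\to\Phi'$ commutes with $\theta$, so it is determined by its restriction to constants. By Lemma \ref{lem:scalars}, this restriction extends uniquely to an isomorphism $(J,K)\to(J',K')$. If $\Phi=\TT(J,K)$ and $\Phi'=\TT(J',K')$, then the image of this isomorphism under $\TT$ agrees with $\eta$ on constants, so it equals $\eta$. This proves full faithfulness. Part (a) is Proposition \ref{propo:many}, applied to $\Phi$ or to its inverse.

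Existence in (b) is Proposition \ref{propo:one}. Since $\Phi_u$ is the identity on $(\Seq_1,\Seq_0)$, Lemma \ref{lem:scalars} determines $(J,K)$ up to isomorphism. It remains to consider a monoidal isomorphism $\eta:\Phi_u\to\Phi_{u'}$. Put $\alpha_V=\eta_{Vx}$, so that $\alpha_I=\id$. On constants we have $\eta_V=\alpha_V\otimes\eta_I$, because $V=Vx\circ I$. Monoidality of $\eta$ on the arity one part $Vx$ of $P_2\circ(V\sqcup x)$ gives
\[
u'_V\cdot\alpha_V\,=\,(\lambda\otimes\alpha_V)\cdot u_V\quad,\qquad\lambda=\eta_{P_2}\cdot\eta_I\in\mathrm{Aut}(I)\quad.
\]
Admissibility gives $u_I=u'_I=\id$, so $\lambda=\id$. Natural automorphisms of $\ID_\MM$ commute with each other, hence $u=u'$.
\end{proof}

We call $(\MM,\CCC)$ \emph{rigid} if $|\CCC|\geq2$ or if the identity is the only admissible $u$. By the theorem, these are exactly the pairs for which every monoidal autoequivalence of $\SymSeq_\CCC(\MM)$ comes from a semilinear one.

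\begin{cor}\label{cor:rigid}
The pair $(\MM,\CCC)$ is rigid for every $\CCC$ if $\MM$ is Cartesian, or if coproduct injections in $\MM$ are monomorphisms. The latter holds whenever $\MM$ has a zero object.
\end{cor}
\begin{proof}
In the Cartesian case, compose $u_V\times\id_V=\id$ with the diagonal and the first projection. In the second case, apply the identity $u_W\otimes\id_W=\id$ to $W=V\sqcup I$, and restrict it to the summand $V\otimes I$ of $W\otimes W$. If $\MM$ has a zero object, then coproduct injections are split.
\end{proof}

Some hypothesis is necessary for one color.

\begin{propo}\label{propo:exotic}
There is a cocomplete closed symmetric monoidal category with an admissible $u$ such that $u\neq\id$ and $u^2=\id$.
\end{propo}
\begin{proof}
Let $\widetilde\MM$ be the category of pairs $(S,A)$, where $S$ is a set and $A$ is a set with an involution. It is a presheaf category, and it is closed symmetric monoidal for
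\[
(S,A)\otimes(T,B)\,=\,\big(S\times T,\ (S\times B)\sqcup(A\times T)\big)\quad.
\]
Let $u_{(S,A)}$ be the identity on $S$ and the involution on $A$. Let $\MM$ be the full subcategory of pairs for which $S$ is empty or the involution is trivial. It is reflective, and the reflector $r$ replaces $A$ by its set of orbits when $S\neq\emptyset$.

The reflector inverts $V\otimes W\to rV\otimes W$ for all $V=(S,A)$ and $W=(T,B)$. Indeed, this map is invertible if $S$ or $T$ is empty, and otherwise $r$ passes to orbits. By Day's reflection theorem \cite{Day}, this condition implies that $\MM$ is closed symmetric monoidal and that $r$ is strong symmetric monoidal. As a reflective subcategory, $\MM$ is also cocomplete. On $\MM$ we have $u\neq\id$ and $u^2=\id$. Moreover $u_V\otimes\id_V=\id$, because $u_V=\id$ if $S\neq\emptyset$, while $V\otimes V$ is initial if $S=\emptyset$.

It remains to verify \eqref{eqn:assoc} for $\varphi^u$. We compute $X\circ Y\circ Z$ in $\widetilde\MM$ and then apply $r$. Elements of the first component are represented by trees with three levels, whose vertices are decorated by elements of the first components of $X$, $Y$ and $Z$. In the second component, exactly one vertex is \emph{marked}, meaning that it is decorated by an element of a second component. A \emph{branch} is a $Y$-vertex together with the $Z$-vertices attached to it. Each of the four morphisms in \eqref{eqn:assoc} either fixes a marked tree or applies the involution to its marked vertex. If the root has arity $n$, the involution is applied as follows:
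\begin{itemize}
\item by $\varphi^u_{X,Y}\circ\id$, if $n\geq2$ and the marked vertex is a nullary $Y$-vertex;
\item by $\varphi^u_{X\circ Y,Z}$, if the marked vertex is a nullary $Z$-vertex and the tree has at least two $Z$-vertices;
\item by $\id\circ\varphi^u_{Y,Z}$, if the marked vertex is a nullary $Z$-vertex attached to a $Y$-vertex of arity at least two;
\item by $\varphi^u_{X,Y\circ Z}$, if $n\geq2$ and the marked vertex lies in a branch without leaves.
\end{itemize}
By inspection, the two sides of \eqref{eqn:assoc} agree if $n\leq1$, if the root is marked, or if the marked branch has a leaf. So assume that $n\geq2$ and that the marked branch has no leaves.

Suppose first that $Y$ and $Z$ admit some unmarked branch without leaves. Substituting it for the marked branch gives an unmarked tree of the same arity. So $r$ trivializes the involution in this arity, and the two sides agree.

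Suppose now that no such branch exists. Then there are no unmarked nullary $Y$-vertices, so the other $n-1\geq1$ branches have unmarked $Y$-vertices of positive arity. Consequently there are no unmarked nullary $Z$-vertices either. The marked branch is therefore a marked nullary $Y$-vertex, or a unary $Y$-vertex carrying a marked nullary $Z$-vertex. In both cases, each side of \eqref{eqn:assoc} applies the involution exactly once.
\end{proof}

\section{\label{sec:invol}Classification of involutive structures}
We now apply Theorem \ref{theo:rigidity} to the involutive setting.

\begin{defi}
An \emph{involutive datum} $(J,j,K,k)$ on $(\MM,\CCC)$ is a semilinear autoequivalence $(J,K)$ together with an isomorphism $(j,k):(\ID,\ID)\to(J,K)^2$ such that $jJ=Jj$ and $kK=Kk$. An \emph{equivalence} of involutive data is a semilinear equivalence $(F,G)$ together with an isomorphism $(F,G)(J,K)\to(J',K')(F,G)$ that makes $F$ and $G$ involutive functors.
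\end{defi}

Thus $(\MM,J,j)$ is an involutive symmetric monoidal category, and $(K,k)$ is a compatible involutive structure on the colored objects. The structure of \cite[Theorem 4.5]{BSW} is the image under $\TT$ of the datum $(J,j,J_\ast,j_\ast)$.

\begin{theo}\label{theo:classification}
Let $(\MM,\CCC)$ be rigid. Then $\TT$ induces an equivalence between the $2$-groupoid of involutive data on $(\MM,\CCC)$ and the $2$-groupoid of involutive monoidal structures on $\SymSeq_\CCC(\MM)$. In particular, every involutive monoidal structure comes from an involutive datum that is unique up to equivalence. This conclusion fails for some non-rigid pairs.
\end{theo}
\begin{proof}
By (I1), the endofunctor of an involutive monoidal structure is a monoidal autoequivalence. Involutive structures, their equivalences and the isomorphisms between these are therefore defined entirely in terms of the $2$-group of monoidal autoequivalences. Involutive data are defined in the same way in terms of the $2$-group of semilinear autoequivalences. By Theorem \ref{theo:rigidity}, $\TT$ is an equivalence between these $2$-groups.

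For $u$ as in Proposition \ref{propo:exotic}, we have $\Phi_u^2=\ID$, so $(\Phi_u,\id)$ is an involutive monoidal structure. By the uniqueness in Theorem \ref{theo:rigidity}~(b), it does not come from an involutive datum.
\end{proof}

For rigid pairs, the same argument classifies the monoidal actions of an arbitrary group on $\SymSeq_\CCC(\MM)$. We make the theorem explicit for the two most common bases, which are rigid by Corollary \ref{cor:rigid}.

\begin{cor}\label{cor:explicit}
\begin{itemize}
\item[(a)] Up to equivalence, the involutive monoidal structures on $\SymSeq_\CCC(\Set)$ are in bijection with the conjugacy classes of permutations $\sigma$ of $\CCC$ with $\sigma^2=\id$.
\item[(b)] Up to equivalence, the involutive monoidal structures on $\SymSeq_\CCC(\Vect_\bbC)$ for which $J$ is complex conjugation are in bijection with the conjugacy classes of pairs $(\sigma,\varepsilon)$. Here $\sigma$ is as in (a), and $\varepsilon$ assigns a sign to each fixed point of $\sigma$. For $|\CCC|=N$ finite, there are $\lfloor(N+2)^2/4\rfloor$ classes.
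\end{itemize}
\end{cor}
\begin{proof}
In both cases, $K$ permutes the isomorphism classes of indecomposable objects, which are represented by the $e_c$. By semilinearity, we may take $(KA)^c=J(A^{\sigma c})$ for a permutation $\sigma$, and $K^2\cong\ID$ gives $\sigma^2=\id$. For $\Set$, the functor $J$ is uniquely isomorphic to the identity and the $e_c$ have no non-trivial automorphisms. This proves (a).

In (b), the isomorphism $j$ is unique, and $k$ is multiplication by scalars $\varepsilon_c\in\bbC^\times$. The condition $kK=Kk$ says that $\varepsilon_c=\overline{\varepsilon_{\sigma c}}$. An automorphism of $K$ with scalars $\beta_c$ multiplies $\varepsilon_c$ by $\beta_c\overline{\beta_{\sigma c}}$. So we can achieve $\varepsilon_c=1$ if $\sigma c\neq c$, while at a fixed point exactly the sign of the real number $\varepsilon_c$ remains. A general equivalence in addition permutes the colors and applies a field automorphism that commutes with complex conjugation. Such an automorphism preserves the real numbers and their signs. For finite $\CCC$, the classes thus correspond to the solutions in $\bbN^3$ of $2n_1+n_2+n_3=N$, and there are $\lfloor(N+2)^2/4\rfloor$ of these.
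\end{proof}

In (b), the endofunctor is $(\Phi X)(t;\und c)=\overline{X(\sigma t;\sigma\und c)}$. The isomorphism $\ID\to\Phi^2$ multiplies this entry by $\varepsilon_t\,\varepsilon_{c_1}\cdots\varepsilon_{c_n}$, where $\varepsilon_c=1$ if $\sigma c\neq c$. Each color is thus real, quaternionic or part of a conjugate pair. In \cite{BSW} all colors are real.

The order-reversing involutive structures of \cite{BeggsMajid,Egger} never occur. The following statement extends \cite[Remark 4.6]{BSW} to all endofunctors and to a single color.

\begin{propo}
If $I\not\cong\emptyset$, there is no autoequivalence $\Phi$ of $\SymSeq_\CCC(\MM)$ such that $\Phi(X\circ Y)\cong\Phi Y\circ\Phi X$ for all $X$ and $Y$.
\end{propo}
\begin{proof}
Such a $\Phi$ would satisfy $\Phi e_c\cong\Phi(e_c\circ\emptyset)\cong\emptyset\circ\Phi e_c\cong\emptyset$, although $e_c$ is not initial.
\end{proof}

\section{\label{sec:alg}$\ast$-algebras and change of operad}
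Let $(\Phi,\xi)$ be any involutive monoidal structure on $\SymSeq_\CCC(\MM)$. A \emph{$\ast$-operad} is a $\ast$-monoid $(\OO,\ast:\OO\to\Phi\OO)$ for this structure. By Lemma \ref{lem:arity}, $(\Phi,\xi)$ restricts to an involutive structure $(K,k)$ on $\MM^\CCC$. This lifts to the category $\Alg(\OO)$ of $\OO$-algebras, by sending $(A,\alpha)$ to $KA$ with the structure map
\begin{equation}
\OO\circ KA\xrightarrow{\ast\circ\id}\Phi\OO\circ KA\xrightarrow{\varphi^{-1}}K(\OO\circ A)\xrightarrow{K\alpha}KA\quad.
\end{equation}
This is an algebra because $\ast$ is a monoid morphism. The morphism $k_A$ is an algebra morphism because $\xi$ is monoidal and $\Phi\ast\cdot\,\ast=\xi_\OO$. Following \cite{BSW}, we put $\astAlg(\OO):=\astObj(\Alg(\OO))$.

To change colors, consider involutive data $(J,j,K,k)$ on $(\MM,\CCC)$ and $(J,j,K',k')$ on $(\MM,\DDD)$, with associated endofunctors $\Phi$ and $\Phi'$. An \emph{involutive map of colors} is a map $f:\CCC\to\DDD$ together with a semilinear isomorphism $\nu:f^\ast K'\to Kf^\ast$ that makes $f^\ast:\MM^\DDD\to\MM^\CCC$ an involutive functor.

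\begin{lem}\label{lem:pullback}
An involutive map of colors makes the pullback $f^\ast:\SymSeq_\DDD(\MM)\to\SymSeq_\CCC(\MM)$ an involutive monoidal functor.
\end{lem}
\begin{proof}
On constants, $f^\ast$ has an $\MM$-linear left adjoint $f_!$, given by coproducts over the fibers of $f$. In multilinear terms, $(f^\ast X)[\und A]=f^\ast(X[f_!\und A])$. The lax monoidal constraint of $f^\ast$ is the counit $f_!f^\ast\to\ID$ in each variable, followed by $m_p$. Its unit constraint is the unit $\ID\to f^\ast f_!$.

By (I1) and (I2), the mate of $\nu$ is an isomorphism $f_!K\cong K'f_!$, and it is semilinear because $\nu$, the unit and the counit are. We obtain isomorphisms of symmetric multilinear functors
\[
(f^\ast\Phi'X)[K\und A]\,\cong\,f^\ast\big((\Phi'X)[K'f_!\und A]\big)\,\cong\,f^\ast K'\big(X[f_!\und A]\big)\,\cong\,Kf^\ast\big(X[f_!\und A]\big)\,\cong\,(\Phi f^\ast X)[K\und A]\quad.
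\]
The resulting isomorphism $f^\ast\Phi'\cong\Phi f^\ast$ satisfies the axiom for involutive functors because $\nu$ and its mate do. It is monoidal because the unit and counit of $f_!\dashv f^\ast$ are involutive transformations.
\end{proof}

Hence $\ast$-operads can be pulled back. A \emph{morphism} from a $\CCC$-colored $\ast$-operad $\OO$ to a $\DDD$-colored $\ast$-operad $\QQ$ is an involutive map of colors together with a $\ast$-monoid morphism $\psi:\OO\to f^\ast\QQ$. For $f=\id$ and $\nu=\id$, this definition makes sense for every involutive monoidal structure, including those that do not come from an involutive datum. The underlying operad morphism induces the usual adjunction $\psi_!:\Alg(\OO)\rightleftarrows\Alg(\QQ):\psi^\ast$, see \cite{BergerMoerdijk} and \cite[Section 6]{BSW}.

The first part of the next theorem reduces to \cite[Theorem 6.6]{BSW} when $K$ and $K'$ are post-composition with $J$. Given Lemma \ref{lem:pullback}, its proof follows the argument given there.

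\begin{theo}\label{theo:adjunction}
For every morphism of $\ast$-operads in the above sense, $\psi_!\dashv\psi^\ast$ is an involutive adjunction and lifts to an adjunction
\begin{equation}\label{eqn:astadj}
\psi_!\,:\,\astAlg(\OO)~\rightleftarrows~\astAlg(\QQ)\,:\,\psi^\ast\quad.
\end{equation}
If $\MM$ has a zero object, then \eqref{eqn:astadj} is an adjoint equivalence if and only if the adjunction between the underlying categories of algebras is one.
\end{theo}
\begin{proof}
The algebra $\psi^\ast B$ is $f^\ast B$ with the structure map
\[
\OO\circ f^\ast B\longrightarrow f^\ast\QQ\circ f^\ast B\longrightarrow f^\ast(\QQ\circ B)\longrightarrow f^\ast B\quad.
\]
Since $\psi$ preserves $\ast$ and $f^\ast$ is involutive monoidal, $\nu_B$ is a morphism of $\OO$-algebras. So $\psi^\ast$ is an involutive functor, and (I2) and (I3) give the first statement.

The unit and counit of \eqref{eqn:astadj} have the same components as those of the underlying adjunction. If the latter are invertible, then so are the former. For the converse, suppose that $\MM$ has a zero object and that \eqref{eqn:astadj} is an adjoint equivalence. The free algebra functor is involutive by (I2). So by (I3), the algebra $\OO\circ(A\sqcup KA)$ underlies a $\ast$-algebra for every constant $A$, and the unit is invertible on it. As $A$ is a retract of $A\sqcup KA$, the unit is invertible on all free algebras.

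Every algebra is a reflexive coequalizer of free algebras. The left adjoint $\psi_!$ preserves such coequalizers, and so does $\psi^\ast$, because they are computed on the underlying colored objects. Hence the unit is invertible everywhere. The same argument with free $\QQ$-algebras applies to the counit.
\end{proof}

We end with one example for each of the new kinds of colors in Corollary \ref{cor:explicit}~(b).

\begin{ex}
Take one color with $\varepsilon=-1$. The anti-linear map $\ast$ of a $\ast$-operad then squares to $(-1)^{n-1}$ in arity $n$, and that of a $\ast$-algebra squares to $-1$. The complexification of any real operad concentrated in odd arities is such a $\ast$-operad. For the operad of Lie triple systems, the $\ast$-algebras are the complex Lie triple systems with a compatible quaternionic structure.
\end{ex}

\begin{ex}
Let $(\mathbf{C},\perp)$ be an orthogonal category as in \cite[Section 7]{BSW}, and let $\sigma$ be an automorphism of it with $\sigma^2=\ID$. An example is reversal of the time orientation of spacetimes. The induced automorphism of the algebraic quantum field theory operad $\OO_{(\mathbf{C},\perp)}$ commutes with the $\ast$-involution of \cite[Proposition 7.8]{BSW}. Their composite is therefore a $\ast$-operad structure for the pair $(\sigma,\varepsilon)$ with $\varepsilon=1$. Its $\ast$-algebras are the theories $\mathfrak A$ equipped with natural anti-linear, order-reversing isomorphisms $\mathfrak A(c)\to\mathfrak A(\sigma c)$, where those for $c$ and $\sigma c$ are mutually inverse. By Theorem \ref{theo:adjunction}, every orthogonal functor that commutes with these reversals induces an adjunction between the categories of such theories.
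\end{ex}

\end{document}
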